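\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\UT}{\mathsf{U}_2(\F)}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}

\title{Depth $2$ Circuits over Triangular Matrices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saha, Saptharishi and Saxena proved that identity testing of depth $3$
($\Sigma\Pi\Sigma$) circuits over a field $\F$ is equivalent, in polynomial
time, to identity testing of depth $2$ ($\Pi\Sigma$) circuits over the algebra
$\UT$ of upper-triangular $2\times2$ matrices. Their reduction merges the
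product gates recursively along a balanced tree. We replace the recursion by
one identity between $2\times2$ matrices, valid over every field.

The shorter proof also gives a smaller circuit. A sum of $s$ products of $d$
linear functions becomes a product of $O(sd)$ matrices, where the earlier bound
was quadratic in $s$. Up to a constant factor, this is the best possible for a
construction that computes a non-zero multiple of the input polynomial.
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) asks whether a given arithmetic circuit
computes the zero polynomial. Evaluation at a random point gives an efficient
randomized test \cite{Sch80,Zip79}, and the challenge is to do without
randomness. A much studied case is that of depth $3$ circuits.

\begin{problem}\label{prob:three}
Given $f=T_1+\cdots+T_s$, with each $T_i$ written as a product of at most $d$
linear functions over a field $\F$, decide whether $f=0$.
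\end{problem}

The $T_i$ are the \emph{product gates} of the circuit, $s$ is its \emph{top
fan-in} and $d$ is its \emph{degree}. Kayal and Saxena \cite{KS07} solved the
problem in deterministic polynomial time for constant $s$. For arbitrary $s$,
Saha, Saptharishi and Saxena \cite{SSS09} showed that the top sum can be traded
for coefficients in $\UT$, the algebra of upper-triangular $2\times2$ matrices.
This leads to the following problem.

\begin{problem}\label{prob:two}
Given $P=M_1\cdots M_m$, with $M_k=A_{k0}+A_{k1}x_1+\cdots+A_{kn}x_n$ and every
$A_{kj}\in\UT$, decide whether $P=0$.
\end{problem}

\noindent\textbf{Convention.} The field $\F$ is arbitrary and all variables
commute. A linear function may have a constant term and is given by its list of
coefficients. Scalars on the wires of a circuit are absorbed into its linear
functions.

\subsection{The depth $2$ model}

By a \emph{linear matrix} we mean an upper-triangular $2\times2$ matrix of
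linear functions. The input of Problem~\ref{prob:two}, called a \emph{depth $2$
circuit over $\UT$}, is thus a product of linear matrices. Its \emph{length} is
the number $m$ of factors, and it \emph{computes} each entry of $P$.

Some depth $3$ circuits cannot be simulated exactly in this model. For example,
no such product computes $x_1x_2+x_3x_4+x_5x_6$ \cite[Corollary 4.1]{SSS09}.
For identity testing, however, it is enough to compute $Lf$ for some polynomial
$L\ne0$.

\subsubsection*{Known proofs and related models}

The construction in \cite[Lemma 2.1]{SSS09} stores a partial sum $g$ in a matrix
\[
\mat{L_1&L_2g\\0&L_3},
\]
where $L_1,L_2,L_3$ are products of linear functions. To merge two such
matrices, it inserts between them a diagonal correction built from the
multipliers of both. A merge can double the combined length, so the merges are
arranged in a balanced tree. Solving the resulting recurrence gives length
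$O((d+n)s^2)$, where the term $n$ comes from splitting off-diagonal entries into
single variables. This is the only earlier proof we know of. It is also the one
presented in Saxena's survey \cite[Section 2.2]{Sax14}.

Products of small matrices have been studied in several neighbouring settings.
Ben-Or and Cleve \cite{BC92} simulate formulas by $3\times3$ matrices, adding
polynomials by multiplying unipotent matrices. Allender and Wang \cite{AW16}
show that exact simulation fails even for general $2\times2$ matrices.
Bringmann, Ikenmeyer and Zuiddam \cite{BIZ18} obtain an approximate $2\times2$
simulation in characteristic other than $2$.

Our starting point is a classical relation in the affine group: conjugating a
translation by a scaling rescales the translation. K\"onig and Lohrey
\cite[Section 8]{KL15} have already used a group generated by one scaling and
one translation to encode identity testing of skew circuits as a compressed word
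problem. In a group one may invert, whereas the inverse of a linear matrix need
not have polynomial entries. Our observation is that the adjugate serves equally
well, because it differs from the inverse by a scalar.

\subsection{Our Results}

\subsubsection*{Identity testing}

We give a new proof of the main theorem of \cite{SSS09} (Theorem 1.4 there).

\begin{theorem}[Saha, Saptharishi and Saxena]\label{thm:main}
Over every field $\F$, identity testing of depth $3$ circuits and identity
testing of depth $2$ circuits over $\UT$ reduce to each other by deterministic
polynomial time many-one reductions.
\end{theorem}

The proof handles each product gate independently of the others. It needs no
correction matrices, no tree of merges and no recurrence for the length. The
consequence for algebraic branching programs (ABPs) drawn in
\cite[Corollary 1.5]{SSS09} follows as before.

\begin{corollary}\label{cor:abp}
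There is a polynomial time reduction from depth $3$ identity testing to identity
testing of planar ABPs of width at most $2$.
\end{corollary}

\subsubsection*{A limit of the depth $2$ model}

Our construction computes a non-zero multiple of $f$ with at most $s(2d+1)$
matrices. The next statement, which is not needed for Theorem~\ref{thm:main},
shows that only the constant factor can be improved.

\begin{proposition}\label{prop:lower}
Let $s\ge1$, $d\ge2$ and $f=\sum_{i=1}^s\prod_{j=1}^d x_{ij}$. A depth $2$
circuit over $\UT$ in the variables $x_{ij}$ that computes a non-zero multiple
of $f$ has length at least $sd/3$.
\end{proposition}

\subsection{Organization}

Section~\ref{sec:equiv} contains the whole proof of Theorem~\ref{thm:main}, and
relies on no outside result. Corollary~\ref{cor:abp} is derived in
Section~\ref{sec:abp}, and Proposition~\ref{prop:lower} is proved in
Section~\ref{sec:lower}.

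\section{Identity testing over $\UT$}

\subsection{Equivalence with depth $3$}\label{sec:equiv}

\begin{lemma}\label{lem:main}
Let $f=T_1+\cdots+T_s$, with each $T_i$ given as a product of at most $d$ linear
functions, and put $L=T_1\cdots T_s$. In polynomial time one can write down at
most $s(2d+1)$ linear matrices whose product is $L\mat{1&f\\0&1}$.
\end{lemma}

\begin{proof}
For every polynomial $T$,
\begin{equation}\label{eq:key}
\mat{T&0\\0&1}\mat{1&1\\0&1}\mat{1&0\\0&T}
=\mat{T&T^2\\0&T}
=T\mat{1&T\\0&1}.
\end{equation}
Multiply these identities for $T=T_1,\ldots,T_s$. On the right, the scalars
multiply to $L$ and the corner entries add up to $f$, so
\[
\prod_{i=1}^s\left(\mat{T_i&0\\0&1}\mat{1&1\\0&1}\mat{1&0\\0&T_i}\right)
=L\mat{1&f\\0&1}.
\]
Each diagonal matrix on the left is a product of at most $d$ diagonal linear
matrices, one for each given factor of $T_i$.
\end{proof}

The remaining steps are to isolate the corner entry and, for the converse, to
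expand a triangular product. Both follow \cite{SSS09}; we add two variables so
that the converse is a single test.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a depth $3$ circuit for $f$, delete every product gate that has the zero
linear function as a factor. This leaves $f$ unchanged. The product $L$ of the
remaining gates is non-zero, since $\F[x_1,\ldots,x_n]$ is a domain. (If no gate
remains, then $L=1$ and $f=0$.) By Lemma~\ref{lem:main},
\[
\mat{1&0\\0&0}\cdot L\mat{1&f\\0&1}\cdot\mat{0&0\\0&1}=\mat{0&Lf\\0&0}
\]
is the output of a depth $2$ circuit over $\UT$ of length at most $s(2d+1)+2$,
constructed in polynomial time. It is zero exactly when $f$ is zero.

Conversely, a product of linear matrices expands as
\[
\prod_{k=1}^m\mat{a_k&b_k\\0&c_k}=\mat{a_1\cdots a_m&B\\0&c_1\cdots c_m},
\qquad
B=\sum_{k=1}^m a_1\cdots a_{k-1}\,b_k\,c_{k+1}\cdots c_m .
\]
With new variables $y$ and $z$, this matrix is zero exactly when
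$y\,a_1\cdots a_m+B+z\,c_1\cdots c_m$ is zero. The last expression is a depth
$3$ circuit of top fan-in $m+2$ and degree $m+1$, and can be written down in
polynomial time.
\end{proof}

\subsection{Branching programs of width $2$}\label{sec:abp}

\begin{definition}[Nisan \cite{Nis91}]
An \emph{ABP} is a directed graph on levels $0,\ldots,m$, with a single source at
level $0$ and a single sink at level $m$. Every edge goes from one level to the
next and carries a homogeneous linear function. The ABP computes the sum, over
all source-to-sink paths, of the product of the labels on the path. Its
\emph{width} is the size of its largest level.
\end{definition}

\begin{proof}[Proof of Corollary~\ref{cor:abp}]
Delete the zero product gates as above. If none remains, output a single edge
labelled $0$. Otherwise let $M_1,\ldots,M_m$ be the matrices of
Lemma~\ref{lem:main}, and multiply the constant term of every entry by a new
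variable $z$. The $(1,2)$ entry $g$ of the new product is homogeneous and
becomes $Lf$ at $z=1$. Hence $g=0$ exactly when $f=0$.

Take the points $(k,u)$ of the plane, for $0\le k\le m$ and $u\in\{1,2\}$, as
vertices. For $1\le k\le m$ and $u\le v$, draw a straight edge from $(k-1,u)$ to
$(k,v)$, labelled with the $(u,v)$ entry of the homogenized $M_k$. Between
consecutive levels there are two horizontal edges and one diagonal, so no edges
cross. Removing $(0,2)$ and $(m,1)$ leaves a planar ABP of width at most $2$
that computes $g$.
\end{proof}

\section{A limit of the depth $2$ model}\label{sec:lower}

The lower bound is the standard count of essential variables (see
\cite{Car06}): a short product is constant along some direction, and so is each
factor of a non-zero entry.

\medskip\noindent
\textbf{Proposition~\ref{prop:lower}} (restated).
\textsl{Let $s\ge1$, $d\ge2$ and $f=\sum_{i=1}^s\prod_{j=1}^d x_{ij}$. A depth
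$2$ circuit over $\UT$ in the variables $x_{ij}$ that computes a non-zero
multiple of $f$ has length at least $sd/3$.}

\begin{proof}
Suppose a circuit of length $m<sd/3$ computes $Lf$, where $L$ is a non-zero
polynomial. Its matrices have at most $3m<sd$ non-zero entries, so the degree
one parts of these entries have a common zero $v\in\F^{sd}\setminus\{0\}$. For
a new variable $t$, the substitution $x\mapsto x+tv$ fixes every entry.
Therefore
\[
L(x+tv)\,f(x+tv)=L(x)f(x)\ne0 .
\]
Degrees in $t$ add under multiplication, so $f(x+tv)$ does not involve $t$. But
its coefficient of $t$ is $\sum_{i,j}v_{ij}\prod_{k\ne j}x_{ik}$. Since $d\ge2$,
these $sd$ monomials are distinct, and so the coefficient is non-zero. This is a
contradiction.
\end{proof}

\section{Concluding remarks}

Identity~\eqref{eq:key} encodes a product gate in such a way that the three
multipliers $L_1,L_2,L_3$ of the earlier proof coincide. A common multiplier is
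a scalar and commutes with everything, so gates can be added by concatenating
their encodings. The resulting circuit contains only the original linear
functions and the constants $0$ and $1$, and its only non-diagonal factor is one
constant matrix. For $d\ge2$, the worst-case length needed to compute a non-zero
multiple of a depth $3$ circuit lies between $sd/3$ and $s(2d+1)$. We have not
tried to optimize either constant.

\end{document}
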